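# A short proof of uniform simplicity for contact manifolds with flexible pages

Claude

*Autonomous unpublished manuscript*

**Abstract.** Courte and Massot proved that the identity component of the contactomorphism group is uniformly simple when the contact structure is supported by an open book with flexible pages. We give a short proof, which also lowers their bound 128(dim V + 1) to 36(dim V + 1). The main point is that the skeleton of a flexible page can be moved off the entire set that it sweeps out under a slightly perturbed contact isotopy.

## 1. Introduction

Let $(V,\xi)$ be a closed connected cooriented contact manifold of dimension $m=2n+1\ge 3$. Let $\mathrm{Cont}_0(V,\xi)$ be the identity component of its contactomorphism group, and let $G$ be the universal cover of that group.

**Theorem 1.** *Suppose $\xi$ is supported by an open book with flexible Weinstein pages. If $g\in G$ does not lie over the identity, then every element of $G$ is a product of at most $36(\dim V+1)$ conjugates of $g^{\pm1}$. The same holds in $\mathrm{Cont}_0(V,\xi)$ for every $g\ne\mathrm{id}$. In particular, $\mathrm{Cont}_0(V,\xi)$ is uniformly simple, and all conjugation-invariant norms on both groups are bounded.*

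**Previous results.** Fraser, Polterovich and Rosen [FPR] proved boundedness of norms for the standard spheres. Courte and Massot [CM] proved Theorem 1 with the constant $128(\dim V+1)$, and theirs is the only earlier proof I know. Hedicke and Shelukhin [HS] later used related decompositions to bound the contact Hofer norm, in particular for subcritical pages.

**What is new.** The proof and the constant are new. Courte and Massot modify a contact isotopy until one moving skeleton no longer collides with a second, fixed one. This is a problem about families. They solve it with a multijet transversality theorem for contactomorphisms, five genericity conditions, the $h$-principle for transverse arcs, and repeated use of Murphy's theorem with fixed loose charts and up to two parameters [CM, §§4–6].

We keep the isotopy, up to a small perturbation, and move the second skeleton off the whole trace of the first. This costs only a conjugation. A smooth displacement is obtained by pushing along flow boxes. The existence and isotopy classification of individual loose Legendrians then make it a contact displacement (§4). Sard's theorem is the only transversality tool. We also need no Morse–Smale condition and no control of the singularities of the skeleton.

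As in [CM], we quote Rybicki's perfectness theorem and the $h$-principle for loose Legendrians. No result of [CM] is used.

**Credit.** The scheme of splitting an isotopy, compressing supports and trading commutators for conjugates comes from [BIP, T], and from [FPR, CM] in the contact setting. Displaceability of a skeleton from a trace appears as a criterion in [HS]. Lemma 5 adapts the shadow argument of Stallings's engulfing [S]. Section 3 gives direct proofs of what we need of Giroux's convexity theory and of the stability of looseness (compare [CM, Propositions 3.5 and 2.4]). Lemma 9 is essentially the covering theorem of [CKS], and Lemma 11 is a variant of a trick in [BIP]. Both are proved here.

## 2. Definitions and quoted results

### Supports

Elements of $G$ are homotopy classes of contact isotopies starting at the identity. They act on $V$ through their endpoints. For $\Omega\subset V$ open, let $G(\Omega)\subset G$ consist of the classes of isotopies compactly supported in $\Omega$.

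The isotopy $c_tf_tc_t^{-1}$ is homotopic to $c_1f_tc_1^{-1}$, so $cG(\Omega)c^{-1}=G(c(\Omega))$. If $\Omega$ and $\Omega'$ are disjoint, then $G(\Omega)$ and $G(\Omega')$ commute.

We often cut off contact Hamiltonians. For example, suppose the flow of a contact vector field on $\Omega$ is defined on a compact set $Q$ up to time $t$. Then its time-$t$ map agrees near $Q$ with an element of $G(\Omega)$. Also, $G(\Omega)$ is transitive on each component of $\Omega$.

For compact sets $Q,Q'\subset V$, write $Q\prec Q'$ if every neighbourhood of $Q'$ contains $c(Q)$ for some $c\in G$. This relation is transitive.

### Loose and flexible

We use the definitions of [CM]. A *loose chart* for a $k$-dimensional Legendrian $\Lambda$ is a pair $(U,U\cap\Lambda)$ contactomorphic to
$$\big(B\times[-b,b]^{2k-2},\ \ell\times\{y=0\}\big),\qquad\text{with contact form } dz-p\,dq-\textstyle\sum y_i\,dx_i .$$
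Here $B\subset\mathbb R^3$ is a convex ball and $\ell\subset B$ is a Legendrian arc. The front of $\ell$ has one cusp and one transverse double point, and $\ell$ has one Reeb chord, of action less than $2b^2$. For $k=1$ the action condition is empty, as $b$ may be taken large.

Changing the signs of $p,z,y$ if necessary, we assume that charts preserve coorientations. By definition, the product of a loose chart with one more square $([-b,b]^2,\{y=0\})$, carrying the form $-y\,dx$, is a loose chart. A Legendrian is *loose* if each component has a loose chart missing the other components.

Let $(W^{2n},\lambda,\phi)$ be a Weinstein manifold, with complete Liouville field $Z_\lambda$ and finitely many critical points. It is *flexible* if regular levels of $\phi$ cut it into slabs such that, in each slab:

- no trajectory of $Z_\lambda$ joins two critical points;
- the attaching spheres of the index $n$ critical points form a loose link in the bottom level.

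For $n=2$ this means that the attaching circles are stabilized. For $n=1$ it means that there are no critical points of index 1.

### Open books

Let $(K,\theta)$ be an open book, with polar coordinates $(r,\theta)$ on a tube $K\times D^2$ around the binding. It *supports* $\xi$ if $\xi$ has a contact form $\alpha$ such that, for the orientation $\mu=\alpha\wedge(d\alpha)^n$,
$$d\theta\wedge(d\alpha)^n>0\ \text{ on }V\setminus K,\qquad \nu:=r\,dr\wedge d\theta\wedge\alpha\wedge(d\alpha)^{n-1}>0\ \text{ along }K.$$
Fix a small $\varepsilon>0$ with $\nu>0$ on $\{r\le\varepsilon\}$, and put
$$P_c=K\cup\theta^{-1}(c),\qquad W_c=P_c\setminus\{r<\varepsilon\}.$$
Then $(W_c,\alpha)$ is a Liouville domain. Let $(W,\hat\alpha)$ be the completion of $(W_0,\alpha)$. The hypothesis of Theorem 1 is that $W$ carries a flexible Weinstein structure $(\lambda,\phi)$ with $\hat\alpha=\lambda+d\kappa$ for some function $\kappa$.

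This includes the convention of [CM], where pages are defined using a form equal to $r^{-2}(\alpha_K+r^2d\theta)$ near $K$. Replacing $r^{-2}$ near $r=0$ by a smooth positive function of $r^2$ with negative derivative gives a form $\alpha$ as above, whose completed page is their page.

### The quoted theorems

**(R)** (Rybicki [R, §11].) *For a connected contact manifold, the universal cover of the identity component of the group of compactly supported contactomorphisms is perfect.* Hence every $G(\Omega)$ is perfect.

A *formal Legendrian embedding* is a smooth embedding together with a homotopy, through monomorphisms, from its differential to a monomorphism with Legendrian image.

**(M)** (Murphy [M]; see [CE, §§7.4, 7.7] and [EM, Proposition 2.1].) *Consider proper embeddings of a connected $n$-manifold in a contact manifold of dimension $2n+1\ge5$.*

1. *A formal Legendrian embedding that is genuine outside a compact set is formally isotopic, with compact support, to a loose Legendrian embedding.*
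2. *Two loose Legendrian embeddings that are formally isotopic with compact support are Legendrian isotopic with compact support.*

We use (M) only through the following consequence.

**Lemma 2.** *Let $n\ge2$, let $\Omega\subset V$ be open, and let $C\subset\Omega$ be a connected, properly embedded Legendrian that is loose in $\Omega$. If a compactly supported smooth isotopy of $\Omega$ moves $C$ off a compact set $T\subset\Omega$, then so does an element of $G(\Omega)$.*

*Proof.* By homotopy lifting, the smooth isotopy of $C$ underlies a compactly supported formal Legendrian isotopy. Apply (M1) to its endpoint, inside $\Omega\setminus T$, to get a loose Legendrian $C'\subset\Omega\setminus T$. By (M2), there is a compactly supported Legendrian isotopy from $C$ to $C'$ in $\Omega$. Extend it to a compactly supported contact isotopy. ∎

## 3. The skeleton

Put $S=W_\pi$.

**Proposition 3.** *There is a compact set $L\subset V$ with the following properties.*

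**(a)** *$L$ is a disjoint union of connected isotropic submanifolds $C_1,\dots,C_l$. Each $L_j=C_1\cup\dots\cup C_j$ is compact. If $\dim C_j=n$, then $n\ge 2$ and $C_j$ is loose in $V\setminus L_{j-1}$.*

**(b)** *$L$ lies in the interior of a compact hypersurface with boundary $\Sigma$. There is a contact isotopy $e$ such that $(t,x)\mapsto e_t(x)$ embeds $[0,1]\times\Sigma$ in $V$.*

**(c)** *$Q\prec S$ for every compact $Q\subset V\setminus L$.*

*Proof.* **Step 1: a flow from $P_0$ to $P_\pi$.** Let $\rho$ be a smooth nondecreasing function of $r$ that equals $r$ near $0$ and is constant for $r\ge\varepsilon$. Extend it to $V$ by that constant. On $V\setminus K$, let $R$ be the Reeb field of $\beta=\alpha/\rho$, and put $a=d\theta(R)$. Define $Y\in\xi$ by $\iota_Yd\beta=a\beta-d\theta$. Then $d\theta(Y)=0$.

Contract the identities $d\theta\wedge\beta\wedge(d\beta)^n=0$ and $dr\wedge\beta\wedge(d\beta)^n=0$ with $R$ and $Y$ respectively, and multiply by $\rho^{n+1}$. This gives
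$$a\,\mu=\rho\,d\theta\wedge(d\alpha)^n+n\frac{\rho'}{r}\,\nu,\qquad dr(Y)\,\mu=-n\frac{\rho}{r}\,\nu .$$
So there is a constant $a_0>0$ with $a\ge a_0$ on $V\setminus K$ and $dr(Y)\le-a_0$ on $\{0<r\le\varepsilon\}$.

The vector field
$$X=\sin\theta\;R+\cos\theta\;Y$$
is contact, since $\mathcal L_X\beta=a\cos\theta\,\beta$. Its Hamiltonian $\alpha(X)=\rho\sin\theta$ is smooth on $V$, so $X$ extends smoothly over $K$. Write $X^t$ for its flow.

We have $X=Y$ on $P_0\setminus K$ and $X=-Y$ on $P_\pi\setminus K$. Thus $X$ is tangent to the closed hypersurface $P_0\cup P_\pi$. On the part $\{r\le\varepsilon\}$ of this hypersurface, $X$ decreases the coordinate $r\cos\theta$ at rate at least $a_0$. Hence $P_0$ is backward invariant, and for a large $t_0$,
$$P':=X^{-t_0}(P_0)\subset\operatorname{int}W_0,\qquad X^{t_0}(P_\pi)\subset S .$$
On the forward invariant set $V\setminus P_0=\{0<\theta<2\pi\}$, the flow satisfies $\dot\theta=a\sin\theta$. So $\theta\to\pi$, uniformly for initial points in a compact subset. Therefore
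$$Q\prec P_\pi\prec S\quad\text{for every compact }Q\subset V\setminus P_0. \tag{1}$$

**Step 2: the cells.** Order the critical points of $\phi$ slab by slab from the bottom. Within each slab, put those of index $n$ first. Let $C_1,\dots,C_l\subset W$ be their stable manifolds. These are embedded open cells of dimension at most $n$ on which $\lambda$ vanishes. The backward Liouville flow attracts compact sets uniformly to their union $L$ [CE, Chapter 11].

The cells belonging to the slabs below a given one form the skeleton of a sublevel set, which is compact. No trajectory joins two critical points of one slab, so $\overline{C_j}\setminus C_j$ lies in the cells of lower slabs. Hence each $L_j$ is compact.

Regard these sets as lying in $\{z=0\}$ in the contact manifold $(W\times\mathbb R,\lambda+dz)$. Suppose $\dim C_j=n$. Let $\Gamma$ be the bottom level of its slab. Let $U\subset\Gamma$ be a loose chart for its attaching sphere that misses the other index $n$ attaching spheres of the slab. Choose a contact form $\gamma$ on $\Gamma$ that is the standard form on $U$, and let $R_\gamma^t$ be its Reeb flow.

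The union of the Liouville trajectories through $\Gamma$ is the symplectization of $\Gamma$, which we write as $(\mathbb R_s\times\Gamma,e^s\gamma)$. Define an embedding
$$\Psi:\Gamma\times\mathbb R^2\to\mathbb R_s\times\Gamma\times\mathbb R_z\subset W\times\mathbb R,\qquad \Psi(w,x,y)=\big(-x,\ R_\gamma^{-y}(w),\ ye^{-x}\big).$$
Then
$$\Psi^*(e^s\gamma+dz)=e^{-x}(\gamma-y\,dx),\qquad \Psi^{-1}(C_i)=(C_i\cap\Gamma)\times\{y=0\}.$$
By our ordering, $C_i\cap U=\emptyset$ for $i<j$. So $\Psi(U\times[-b,b]^2)$ is a loose chart for $C_j$ that misses $L_{j-1}$.

**Step 3: placing the cells in $V$.** With $\tau=z-\kappa$ we have $\lambda+dz=\hat\alpha+d\tau$. Thus $W\times\mathbb R$ has two complete contact vector fields:
$$D_\lambda=-Z_\lambda-z\partial_z\ \text{ in coordinates }(w,z),\qquad D_\alpha=-Z_{\hat\alpha}-\tau\partial_\tau\ \text{ in coordinates }(w,\tau).$$
For small $\eta>0$, the Reeb flow of $\alpha$ identifies $O'=\operatorname{int}W_0\times\{|\tau|<\eta\}$ with an open subset of $V$, preserving contact forms.

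Choose $M$ so large that $O=\{\phi<M,\ |z|<M\}$ contains $L$, the loose charts of Step 2, and $P'\subset\{\tau=0\}$. Since $O$ is relatively compact, the flow of $D_\alpha$ at a large time is a contact embedding $\sigma:O\to O'\subset V$. We claim that $\sigma(L)$ has the required properties.

Property (a) follows from Step 2.

For (b), take $\Sigma=\sigma(\{\phi\le M',\ z=0\})$, with $M'<M$ above all critical values. The contact field $\sigma_*\partial_z$ is transverse to $\Sigma$. Cut it off, and let $e$ be the flow of a small multiple of it.

For (c), note that $O'$ is forward invariant under $D_\alpha$, and $O$ is forward invariant under $D_\lambda$. The flows of $-X$, $D_\alpha$ and $\sigma_*D_\lambda$ give, in turn,
$$P_0\prec P'\prec\sigma(P')\prec\sigma(L).$$
If $Q$ is compact and misses $\sigma(L)$, there is therefore $c\in G$ with $c(P_0)\cap Q=\emptyset$. Applying (1) to $c^{-1}(Q)$ gives $Q\prec S$. ∎

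From now on, $L$, $C_j$, $\Sigma$ and $e$ are as in the statement of Proposition 3.

## 4. Moving the skeleton off a trace

The *trace* of a contact isotopy $f$ is the compact set $\bigcup_t f_t(L)$.

### General position

Write $\dim A\le k$ if $A$ is covered by countably many smooth images of manifolds of dimension at most $k$. Thus $\dim L\le n$, and every trace has dimension at most $n+1$.

Choose finitely many contact vector fields $X_i$ that span $TV$ at every point. Let $\Phi_s$ be the time-one flow of $\sum s_iX_i$. For $s$ in a small ball about $0$, all the maps $s\mapsto\Phi_s(x)$ are submersions. Sard's theorem, in the form of parametric transversality, gives the following.

**(GP1)** Let $p:A\to V$, $q:B\to V$ and $\tau:A\to(0,1]$ be smooth maps of manifolds. For almost every small $s$, the set
$$\{(u,v)\in A\times B:\ \Phi_{\tau(u)s}(p(u))=q(v)\}$$
is a manifold of dimension $\dim A+\dim B-m$. It is empty if this number is negative.

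**(GP2)** Let $T$ be a compact subset of an open set $\Omega$. Let $E\subset T$ and $C\subset\Omega$ satisfy $\dim E+\dim C<m$. Then $c(C)\cap E=\emptyset$ for some arbitrarily $C^0$-small $c\in G(\Omega)$.

To deduce (GP2), use (GP1) with $\tau=1$ to get $\Phi_s(E)\cap C=\emptyset$. Then cut off the Hamiltonians outside a fixed neighbourhood of $T$, and take the inverse.

### The key lemmas

Call a compact set $T\subset V$ *avoidable* if the following holds: for every open $\Omega\supset T$ and every properly embedded $n$-dimensional submanifold $C\subset\Omega$, some compactly supported **smooth** isotopy of $\Omega$ moves $C$ off $T$. By (GP2), $L$ is avoidable.

**Lemma 4.** *Let $T$ be compact with $\dim T\le n+1$. If $n\ge2$, assume that $T$ is avoidable. Then $c(L)\cap T=\emptyset$ for some $c\in G$.*

*Proof.* Suppose inductively that $c(L_{j-1})$ misses $T$, starting from $L_0=\emptyset$. Then $\Omega=V\setminus c(L_{j-1})$ contains $T$, and $C=c(C_j)$ is properly embedded in $\Omega$.

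Some $c'\in G(\Omega)$ moves $C$ off $T$. If $\dim C<n$, this is (GP2). If $\dim C=n$, then $C$ is loose in $\Omega$, and it follows from avoidability and Lemma 2. Now $c'c(L_j)$ misses $T$. ∎

**Lemma 5.** *Let $n\ge2$ and let $T$ be avoidable. Let $F:[0,1]\times\Sigma\to V$ be a smooth embedding with $F(\{0\}\times L)\subset T$. Suppose that*
$$E=\{x\in L:\ F(t,x)\in T\text{ for some }t\in(0,1]\}$$
*has dimension at most $1$. Then $T'=T\cup F([0,1]\times L)$ is avoidable.*

*Proof.* Let $\Omega\supset T'$ and $C$ be given. First move $C$ off $T$. The set $F([0,1]\times E)$ has dimension at most $2$, and $n+2<m$. So by (GP2), a further small move makes $C$ miss this set while it still misses $T$.

Let $J$ be the union of the segments $F([t,1]\times\{x\})$ over all $(t,x)\in[0,1]\times L$ with $F(t,x)\in C$. It is a compact subset of $T'$. Every such pair has $t>0$ and $x\notin E$, so $J\cap T=\emptyset$.

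Extend $F$ to an embedding of $(-\delta,1+\delta)\times\Sigma$, and use $(t,x)$ as coordinates on the open box $F\big((-\delta,1+\delta)\times\operatorname{int}\Sigma\big)$. Choose a function $\chi\ge0$ that equals $1$ near $J$ and has compact support in the intersection of this box with $\Omega\setminus T$. Apply the flow of $\chi\,\partial_t$ to $C$ for time $2$.

This flow fixes $T$, so the image of $C$ still misses $T$. A point of $C$ could end in $F([0,1]\times L)$ only if it starts at some $F(t,x)$ with $x\in L$. There are three cases.

- If $t<0$, the point stays below height $0$, because $\chi$ vanishes at $F(0,x)\in T$.
- If $0\le t\le1$, it rises along $J$ at unit speed and passes height $1$.
- If $t>1$, it stays above height $1$.

So the image of $C$ misses $T'$. ∎

**Lemma 6.** *Let $n\ge2$ and $f\in G$. There is an arbitrarily $C^0$-small contact isotopy $h$ such that $fh$ is represented by an isotopy with avoidable trace.*

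*Proof.* Call a contact isotopy $u$ a *sweep* if $(t,x)\mapsto u_t(x)$ embeds $[0,1]\times\Sigma$. This condition is $C^1$-open in $(t,x)$. The isotopy $e$ is a sweep. So is $\bar e_t=e_1^{-1}e_{1-t}$, which represents $e^{-1}$.

By subdividing time, write $f$ as a product of isotopies $v$ so $C^1$-close to the identity that $v_te_t$ is a sweep. Since $v=(ve)\bar e$ in $G$, we obtain
$$f=u^1\cdots u^N,\qquad\text{with each }u^k\text{ a sweep.}$$
Put $p_0=\mathrm{id}$ and $p_k=u^1_1\cdots u^k_1$. The product is represented by the concatenation of the paths $t\mapsto p_{k-1}u^k_t$, smoothly reparametrized. Its trace is $T_N$, where
$$T_0=L,\qquad T_k=T_{k-1}\cup F_k([0,1]\times L),\qquad F_k(t,x)=p_{k-1}u^k_t(x).$$
Note that $F_k(\{0\}\times L)\subset T_{k-1}$.

For $k=1,\dots,N$ in turn, replace $u^k_t$ by $\Phi_{ts_k}u^k_t$ with $s_k$ small, and update $p_k$, $F_k$ and $T_k$. The new isotopy is still a sweep. To choose $s_k$, apply (GP1), with $\tau(t,x)=t$, to the maps $(t,x)\mapsto u^k_t(x)$ on $(0,1)\times C_j$ and $\{1\}\times C_j$, and to smooth maps covering $p_{k-1}^{-1}(T_{k-1})$. For almost every $s_k$, the set
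$$\{x\in L:\ F_k(t,x)\in T_{k-1}\text{ for some }t\in(0,1]\}$$
has dimension at most $2(n+1)-m=1$. By Lemma 5 and induction, every $T_k$ is avoidable.

The new product is $fh$, where $h$ is the timewise quotient of the new product by the old one. This isotopy tends uniformly to the identity as all the $s_k$ tend to $0$. ∎

**Proposition 7.** *Every $f\in G$ is a product of three elements, each conjugate to an element of $G(V\setminus L)$.*

*Proof.* First suppose that the trace of an isotopy $w$ misses $c(L)$, for some $c\in G$. Multiply the Hamiltonian of $w$ by a function equal to $1$ near the trace and to $0$ near $c(L)$. The resulting isotopy $u_t$ agrees with $w_t$ near $L$. With $v_t=u_t^{-1}w_t$ we get
$$w=uv,\qquad u\in G(V\setminus c(L)),\quad v\in G(V\setminus L). \tag{2}$$

The set $e_1(L)$ is disjoint from $L$. Take $h$ from Lemma 6 so small that its trace misses $e_1(L)$. If $n=1$, take $h$ trivial. By (2), $h=u'v'$ with $u'\in G(V\setminus e_1(L))$ and $v'\in G(V\setminus L)$.

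By Lemma 4, the trace of an isotopy representing $fh$ misses some $c(L)$. So $fh=uv$ as in (2), and
$$f=u\cdot(vv'^{-1})\cdot u'^{-1}.$$
These three factors lie in conjugates of $G(V\setminus L)$. ∎

## 5. Counting conjugates

Fix $g\in G$ not lying over the identity. It remains to prove the following.

**Proposition 8.** *Every element of $G(V\setminus L)$ is a product of $12(m+1)$ conjugates of $g^{\pm1}$.*

We need three elementary lemmas.

**Lemma 9.** *Let $\Omega\subset V$ be open and connected, and let $B\subset\Omega$ be open and nonempty. Call a compact set $Q\subset\Omega$ small if $c(Q)\subset B$ for some $c\in G(\Omega)$. Then every compact subset of $\Omega$ is a union of $m+1$ small sets.*

*Proof.* Use Darboux charts in $\Omega$ with form $dz-y\cdot dx$ and with $\sum|y_i|<1$. A *cube* is an open coordinate cube whose closure lies in such a chart. For a cube with centre $(x^0,y^0,z^0)$, the contact vector field
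$$(x-x^0)\cdot\partial_x+(y-y^0)\cdot\partial_y+\big(2(z-z^0)-y^0\cdot(x-x^0)\big)\partial_z$$
points outward along every face. Its backward flow contracts the cube to its centre.

*Claim: if $Q$ is small and $Q'$ is a compact subset of a cube disjoint from $Q$, then $Q\cup Q'$ is small.*

Let $Q\subset U=c^{-1}(B)$. Since $\Omega$ is connected, every component of $\Omega\setminus Q$ meets $U$. So some $c'\in G(\Omega\setminus Q)$ takes the centre of the cube into $U$. Some $c''$ supported in the cube contracts $Q'$ into $c'^{-1}(U)$. Then $cc'c''(Q\cup Q')\subset B$, which proves the claim.

By induction on the number of charts, it now suffices to show the following. If $Q_0,\dots,Q_m$ are small and $A$ is a compact subset of one chart, then $A\cup Q_0\cup\dots\cup Q_m$ is a union of $m+1$ small sets. Write $Q_i\subset U_i=c_i^{-1}(B)$.

For $i=0,\dots,m$, let *grid $i$* consist of the open cubes cut out by the hyperplanes on which some coordinate lies in $\delta\big(\mathbb Z+\frac{i}{m+1}\big)$. Each of the $m$ coordinates of a point puts it on a wall of at most one grid. Hence the $m+1$ grids cover $\mathbb R^m$.

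Take $\delta$ so small that each cube of grid $i$ meeting $A$ has its closure in the chart, and lies in $U_i$ if it also meets $Q_i$. Write $A=\bigcup A_i$, with $A_i$ compact and covered by grid $i$. Then $A_i$ consists of finitely many compact pieces lying in disjoint cubes.

First add to $Q_i$ the pieces whose cubes meet $Q_i$. The result lies in $U_i$, so it is small. Then add the other pieces one at a time, using the claim. Thus each $Q_i\cup A_i$ is small. ∎

**Lemma 10.** *For every $N$ there are a product $\psi$ of $2(m+1)$ conjugates of $g^{\pm1}$ and an open set $U\supset S$ such that $U,\psi(U),\dots,\psi^N(U)$ are pairwise disjoint.*

*Proof.* Since $S$ is nowhere dense, $g$ moves a point outside $S$. Choose a small closed ball $D\subset V\setminus S$ disjoint from $g^{-1}(D)$. Apply Lemma 9 with $\Omega=V\setminus D$ and $B=g^{-1}(\operatorname{int}D)$. It covers $S$ by sets $U_i=c_i^{-1}(B)$, for $0\le i\le m$, where each $c_i$ fixes $D$ pointwise. Hence $g_i=c_i^{-1}gc_i$ maps $U_i$ into $D$.

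Using a partition of unity as Hamiltonians, write the Reeb field $R_\alpha$ near $S$ as a sum of contact fields compactly supported in the sets $U_i$. Let $h_i^t$ be their flows, and put
$$\psi_t=\prod_{i=0}^m h_i^t\,g_i\,h_i^{-t}\,g_i^{-1}.$$
This is a product of $2(m+1)$ conjugates of $g^{\pm1}$.

Each flow $g_ih_i^{-t}g_i^{-1}$ is supported in $D$. So near $S$, the velocity of $\psi_t$ at $t=0$ is $R_\alpha$. Uniformly for $x\in S$ and $1\le k\le N$, we get
$$\theta\big(\psi_t^k(x)\big)=\pi+kt\,d\theta(R_\alpha)(x)+O(t^2),\qquad\text{where } d\theta(R_\alpha)>0 .$$
For small $t>0$, the compact sets $\psi_t^k(S)$, $0\le k\le N$, are therefore pairwise disjoint. Take $\psi=\psi_t$, and let $U$ be a small neighbourhood of $S$. ∎

**Lemma 11.** *Let $H\subset G$ be a subgroup such that the subgroups $\psi^kH\psi^{-k}$, $0\le k\le N$, commute pairwise. Then every product $x=[a_1,b_1]\cdots[a_N,b_N]$ with $a_k,b_k\in H$ is a product of six conjugates of $\psi^{\pm1}$.*

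*Proof.* The formula $\langle h_0,\dots,h_N\rangle=\prod_k\psi^kh_k\psi^{-k}$ defines a homomorphism $H^{N+1}\to G$.

Suppose $h_0\cdots h_N=1$. Put $y_k=h_0\cdots h_k$ and $y=\langle y_0,\dots,y_N\rangle$. Since $y_N=1$, we have $\psi y\psi^{-1}=\langle1,y_0,\dots,y_{N-1}\rangle$. Hence
$$\langle h_0,\dots,h_N\rangle=\psi\cdot y^{-1}\psi^{-1}y$$
is a product of two conjugates of $\psi^{\pm1}$. This applies to both
$$u=\langle x^{-1},[a_1,b_1],\dots,[a_N,b_N]\rangle\quad\text{and}\quad a=\langle(a_1\cdots a_N)^{-1},a_1,\dots,a_N\rangle .$$
With $b=\langle1,b_1,\dots,b_N\rangle$, we have $x=[a,b]\,u^{-1}=a\cdot(ba^{-1}b^{-1})\cdot u^{-1}$. ∎

*Proof of Proposition 8.* By (R), an element $x\in G(V\setminus L)$ is a product of some number $N$ of commutators in $G(V\setminus L)$. Their entries are all supported in one compact set $Q\subset V\setminus L$.

Take $\psi$ and $U$ from Lemma 10 for this $N$. By Proposition 3(c), some $c\in G$ maps $Q$ into $U$. Then $cxc^{-1}$ is a product of $N$ commutators in $H=G(U)$. By Lemma 11, it is a product of six conjugates of $\psi^{\pm1}$, hence of $12(m+1)$ conjugates of $g^{\pm1}$. The same is then true of $x$. ∎

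*Proof of Theorem 1.* By Propositions 7 and 8, every element of $G$ is a product of $36(m+1)$ conjugates of $g^{\pm1}$. For $\mathrm{Cont}_0(V,\xi)$, lift both elements to $G$ and project the factorization. On either group, any conjugation-invariant norm is then bounded by $36(m+1)$ times its value on $g$. ∎
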